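\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}[1]{\mathrm{E}\left\{#1\right\}}
\DeclareMathOperator{\Det}{Det}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\xa}{\mathbf{x}_{\mathrm{(a)}}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\xxi}{\bm{\xi}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}

\begin{document}

\title{\bf Complex-Valued Random Vectors and Phase Rotations:\\
Short Proofs of Two Maximum Entropy Theorems}
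\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract}---A complex-valued random vector loses differential entropy by
being non-circular or improper. Two maximum entropy theorems of Taub\"ock make
this precise. The first bounds the entropy by that of the \emph{circular
analog}, and the second bounds it in terms of the covariance and complementary
covariance matrices. We give short, self-contained proofs of both theorems,
including their equality conditions. In each proof, one phase rotation replaces
the technical part of the argument. For the first theorem, we undo the random
phase, which settles the equality case without coordinates or densities. For
the second, we multiply the covariance operators of $\x$ and $j\x$ and obtain
a difference of squares. This removes the need for the Takagi factorization,
augmented covariance matrices, and block determinants.
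\end{quote}

\section{Introduction}

Many signals in communications and array processing are modeled as
complex-valued random vectors whose distribution is not invariant under a
change of phase \cite{SS10,ASS11}. The basic result on their differential
entropy is due to Neeser and Massey \cite{NM93}: for zero mean and a prescribed
covariance matrix, the circular Gaussian distribution is the unique entropy
maximizer. The central results of Taub\"ock's paper \cite{T12} are two
refinements of this bound, called Maximum Entropy Theorems I and II
\cite[Theorems 4.5 and 4.8]{T12}, which are then applied to channel capacity.
Here we simplify the proofs of both refinements.

The first theorem says that an independent, uniformly distributed phase factor
strictly increases the entropy of a random vector, unless that vector is
circular. In \cite{T12}, the increase is identified with the mutual information
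between the phase and the rotated vector, which gives the non-strict inequality
at once. The work lies in the equality case. It is handled there by means of
polar and sheared-polar coordinates, a partitioning argument for changes of
variables modulo one, and a minimum divergence characterization. One can also
argue from the concavity of entropy, or from the group averaging identity of
Gour, Marvian, and Spekkens \cite{GMS09}; both approaches reach the equality
case by analyzing the phase-averaged density. We keep the mutual information
and observe that the equality case needs no such analysis. If the rotated
vector is independent of the phase, then rotating it back exhibits the original
vector as the product of a random vector and an independent uniform phase
factor. Such a product is circular.

The second theorem is the Gaussian entropy bound in $\R^{2n}$, together with an
evaluation of the determinant in that bound. In \cite{T12}, the determinant is
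computed from a calculus of real block matrices and the Takagi factorization.
Eriksson and Koivunen \cite{EK06} use the strong-uncorrelating transform, which
rests on the same factorization. The shortest earlier route we know passes to
the augmented covariance matrix of $\x$ and $\x^*$ and evaluates a block
determinant, cf.\ \cite{S08,SS10,ASS11}. We use instead that $\x$ and $j\x$
have the same real covariance determinant. After normalization, their
covariance operators are $\bI+\bA$ and $\bI-\bA$, and the product $\bI-\bA^2$
is a Hermitian $n\times n$ matrix whose eigenvalues are exactly the numbers
appearing in the theorem.

The proofs rely only on basic probability, the inequality $\ln t\le t-1$, the
formula for a real Gaussian density, and the spectral theorem. No result of
\cite{T12} and no other maximum entropy theorem is assumed. The remarks after
the proofs identify the borrowed ideas and the steps that are saved.

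\medskip
\noindent{\bf Notation.} We write $j$ for the imaginary unit, $\bI$ for the
identity, and $\E{\cdot}$ for expectation. Conjugate, transpose, and conjugate
transpose are marked by $*$, $T$, and $H$. The determinant of a complex matrix
is $\det$, whereas $\Det$ is the determinant of an $\R$-linear map of $\C^n$,
regarded as a map of $\R^{2n}$. The base of $\log$ is any fixed number greater
than one.

\medskip
\noindent{\bf Outline.} Section \ref{sec:prelim} fixes the setting and computes
the covariance determinant. Section \ref{sec:analog} characterizes circularity
by an independence property. The two theorems follow in Section
\ref{sec:entropy}.

\section{Framework and Preliminary Results}\label{sec:prelim}

We identify $\C^n$ with $\R^{2n}$, so that the Euclidean inner product is
$\langle\xxi,\bm{\eta}\rangle\triangleq\Re\{\xxi^H\bm{\eta}\}$. Probability
density functions (pdfs) and Gaussianity refer to this identification. As in
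\cite{T12}, every random vector $\x\in\C^n$ is assumed to have a pdf, which we
denote by $f$. Multiplication by a complex number of modulus one is an
orthogonal map of $\R^{2n}$ and hence preserves Lebesgue measure.

If $\x$ has finite second-order moments and mean $\mathbf{m}$, its covariance
matrix and complementary covariance matrix are
\[
 \bC_\x\triangleq\E{(\x-\mathbf{m})(\x-\mathbf{m})^H},\qquad
 \bP_\x\triangleq\E{(\x-\mathbf{m})(\x-\mathbf{m})^T}.
\]

\begin{definition}
We call $\x$ \emph{circular} if $c\,\x$ is distributed as $\x$ for every
$c\in\C$ with $|c|=1$, and \emph{proper} if $\bP_\x=\mathbf{0}$.
\end{definition}

\subsection{Divergence}

Both theorems use the following textbook inequality \cite{CT06}, whose proof we
recall.

\begin{lemma}\label{lem:div}
Let $p$ and $q$ be pdfs on $\R^d$, and let $\w$ have pdf $p$. Then
\[
 D(p\|q)\triangleq\E{\log\frac{p(\w)}{q(\w)}}
\]
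exists in $[0,\infty]$, and it vanishes if and only if $p=q$ almost everywhere.
\end{lemma}

\begin{proof}
The ratio $t\triangleq q(\w)/p(\w)$ satisfies $\E{t}=\int_{\{p>0\}}q\le1$.
Moreover, $-\ln t\ge1-t$, with equality only at $t=1$. Thus $\E{-\ln t}$ exists
in $[0,\infty]$ and vanishes precisely when $t=1$ almost surely. This means
that $q=p$ almost everywhere on $\{p>0\}$, and hence almost everywhere, because
both functions integrate to one.
\end{proof}

\subsection{Second-Order Properties}

Let $\x$ have finite second-order moments. Since covariances are unaffected by
translations, we take its mean to be zero. Its real $2n\times2n$ covariance
matrix represents the $\R$-linear \emph{covariance operator}
$\bS_\x\xxi\triangleq\E{\langle\x,\xxi\rangle\,\x}$. This operator is positive
definite, as a vector with a pdf is not concentrated on a hyperplane. From
$2\langle\x,\xxi\rangle=\x^H\xxi+\x^T\xxi^*$ we get
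\begin{equation}\label{eq:S}
 2\bS_\x\xxi=\bC_\x\xxi+\bP_\x\xxi^*.
\end{equation}
We also need that
\begin{equation}\label{eq:herm}
 \Det\bM=(\det\bM)^2\qquad\text{for Hermitian }\bM\in\C^{n\times n}.
\end{equation}
Indeed, an eigenbasis $\{\mathbf{e}_i\}$ over $\C$ gives the eigenbasis
$\{\mathbf{e}_i,j\mathbf{e}_i\}$ over $\R$, in which each of the real
eigenvalues of $\bM$ occurs twice as often.

\begin{proposition}\label{pro:det}
Suppose $\bC_\x=\bB\bB^H$ with a non-singular $\bB\in\C^{n\times n}$, and
suppose the singular values $\lambda_1,\ldots,\lambda_n$ of
$\bK\triangleq\bB^{-1}\bP_\x\bB^{-T}$ are less than one. Then
\[
 \Det(2\bS_\x)=(\det\bC_\x)^2\prod_{i=1}^n(1-\lambda_i^2).
\]
\end{proposition}

\begin{proof}
Let $\bA\xxi\triangleq\bK\xxi^*$. As $\bK$ is symmetric,
$\bA^2=\bK\bK^*=\bK\bK^H$. Replacing $\x$ by $j\x$ preserves $\bC_\x$ and
changes the sign of $\bP_\x=\bB\bK\bB^T$, so \eqref{eq:S} reads
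\begin{equation}\label{eq:pair}
 2\bS_\x=\bB(\bI+\bA)\bB^H,\qquad 2\bS_{j\x}=\bB(\bI-\bA)\bB^H.
\end{equation}
These operators have the same determinant, because $j\x$ is an orthogonal image
of $\x$. Multiplying the two determinants and using \eqref{eq:herm} gives
\[
 \big(\Det(2\bS_\x)\big)^2=(\Det\bC_\x)^2\,\Det(\bI-\bK\bK^H)
 =(\det\bC_\x)^4\prod_{i=1}^n(1-\lambda_i^2)^2 .
\]
Now take positive square roots.
\end{proof}

\noindent{\bf Remarks.} The hypotheses are those of \cite{T12}, but they hold
for every $\x$ with a pdf and finite second-order moments. First,
$\bC_\x=\bS_\x+\bS_{j\x}$ is positive definite. Second, $\bB^H$ is the adjoint
of $\bB$ for $\langle\cdot,\cdot\rangle$, so \eqref{eq:pair} shows that
$\bI+\bA$ and $\bI-\bA$ are self-adjoint and positive definite. The eigenvalues
of $\bA$ therefore lie strictly between $-1$ and $1$, and the eigenvalues
$\lambda_i^2$ of $\bA^2$ are less than one.

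The determinant formula itself is known \cite{EK06,SS10,T12}, and \eqref{eq:S}
is the coordinate-free form of the usual expression for the real covariance
matrix. The algebra in the proof also has precedents. The factorization
$(\bI+\bA)(\bI-\bA)=\bI-\bK\bK^*$ is familiar from the solution of $\R$-linear
systems, cf.\ \cite{EHP04,HP12}, and the phase symmetry of the spectrum of an
antilinear map is classical \cite[Proposition 2.1]{U15}. We have not seen these
two facts used to prove the entropy bound.

For comparison, the augmented approach first shows that the matrix of $2\bS_\x$
is unitarily similar to
$\left[\begin{smallmatrix}\bC_\x&\bP_\x\\ \bP_\x^*&\bC_\x^*\end{smallmatrix}\right]$.
After normalization by $\bB$, it evaluates the block determinant by a Schur
complement or by the Takagi factorization. Above, the quarter turn takes the
place of both steps.

\section{Circular Analog and Independence}\label{sec:analog}

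We now turn to the construction behind the first theorem
\cite[Definition 3.1]{T12}.

\begin{definition}
Let $\psi$ be uniform on $[0,1[$ and independent of $\x$, and put
$u\triangleq e^{j2\pi\psi}$. The \emph{circular analog} of $\x$ is
$\xa\triangleq u\,\x$.
\end{definition}

\begin{proposition}\label{pro:indep}
The vector $\x$ is circular if and only if $\xa$ and $\psi$ are independent.
\end{proposition}

\begin{proof}
If $\x$ is circular, the conditional distribution of $\xa$ given $\psi$ is
always that of $\x$, which gives independence. Conversely, let $\xa$ and $\psi$
be independent, and let $|c|=1$. Then $cu^*$ is uniform on the unit circle and
independent of $\xa$. Hence the distribution of
\[
 c\,\x=(cu^*)\,\xa
\]
does not depend on $c$.
\end{proof}

\noindent{\bf Remarks.} This equivalence is established in the course of the
proof of \cite[Theorem 4.5]{T12}. The obstacle noted there is that conditioning
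on $\psi$ gives information about almost every rotation, whereas circularity
concerns all rotations. Sheared-polar coordinates are used to close this gap.
The converse above does not condition on $\psi$, so no exceptional set arises.
The argument is elementary enough that it may be folklore, although we know of
no earlier use of it for this theorem.

\section{Differential Entropy Bounds}\label{sec:entropy}

The differential entropy of $\x$ is $h(\x)\triangleq-\E{\log f(\x)}$. In
\cite{T12} it is defined only when finite. We also admit the values $\pm\infty$
whenever the expectation exists.

\subsection{Maximum Entropy Theorem I}

The first theorem involves no moment assumption.

\begin{theorem}[{\cite[Theorem 4.5]{T12}}]\label{th:one}
Suppose $\x\in\C^n$ has finite differential entropy. Then
\[
 h(\x)\le h(\xa),
\]
and the two sides are equal precisely when $\x$ is circular.
\end{theorem}

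\begin{proof}
Rotations preserve Lebesgue measure, so $(\xa,\psi)$ has the pdf
$p(\xxi,\varphi)=f(e^{-j2\pi\varphi}\xxi)$ on $\C^n\times[0,1[$. In particular,
$p(\xa,\psi)=f(\x)$. The product of the marginals of $p$ is
$q(\xxi,\varphi)=g(\xxi)$, where $g$ is the pdf of $\xa$. Therefore
\[
 h(\xa)=\E{-\log f(\x)+\log\frac{p(\xa,\psi)}{q(\xa,\psi)}}=h(\x)+D(p\|q).
\]
By Lemma \ref{lem:div}, the last term is non-negative and vanishes precisely
when $\xa$ and $\psi$ are independent. Proposition \ref{pro:indep} completes
the proof.
\end{proof}

\noindent{\bf Remarks.} The term $D(p\|q)$ is the mutual information
$I(\xa;\psi)$, and writing the entropy difference in this way is Taub\"ock's
idea. The simplification lies in the proof of Proposition \ref{pro:indep}.

The two other approaches mentioned in the introduction work with
\begin{equation}\label{eq:g}
 g(\xxi)=\int_0^1 f(e^{-j2\pi\varphi}\xxi)\,d\varphi .
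\end{equation}
Concavity gives the non-strict inequality as quickly as the proof above; see
\cite[Appendix C]{ZL26} for a recent scalar instance. For equality, one applies
the strict form of Jensen's inequality on almost every orbit, deduces $f=g$
almost everywhere by Fubini's theorem, and uses the rotation invariance of $g$.
Alternatively, one can carry \cite[Proposition 2]{GMS09} over from quantum
states to pdfs. This requires the invariance of $g$ and the identity
$\int f\log g=\int g\log g$, and yields $h(\xa)-h(\x)=D(f\|g)$. Both arguments
are themselves short, so the gain over them is smaller than the gain over
\cite{T12}. It consists in using nothing about $g$ except that it is a marginal
of $p$.

\subsection{Maximum Entropy Theorem II}

The second theorem follows from Proposition \ref{pro:det} by the classical
comparison with a Gaussian pdf \cite{CT06}.

\begin{theorem}[{\cite[Theorem 4.8]{T12}}]\label{th:two}
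Suppose $\x\in\C^n$ has arbitrary mean and covariance matrix $\bC_\x=\bB\bB^H$
with a non-singular $\bB\in\C^{n\times n}$, and suppose the singular values
$\lambda_i$ of $\bB^{-1}\bP_\x\bB^{-T}$ are less than one. Then
\[
 h(\x)\le\log\det(\pi e\,\bC_\x)+\frac12\sum_{i=1}^n\log(1-\lambda_i^2),
\]
and the two sides are equal precisely when $\x$ is Gaussian.
\end{theorem}

\begin{proof}
After a translation, $\x$ has mean zero. The Gaussian pdf with the same mean
and covariance operator is
\[
 q(\xxi)=\big(\Det(2\pi\bS_\x)\big)^{-1/2}
 \exp\!\big(-\tfrac12\langle\xxi,\bS_\x^{-1}\xxi\rangle\big).
\]
Since $\E{\langle\x,\bS_\x^{-1}\x\rangle}=\operatorname{tr}(\bS_\x^{-1}\bS_\x)=2n$,
\begin{equation}\label{eq:gauss}
 -\E{\log q(\x)}=n\log e-\log q(\mathbf{0})
 =n\log(\pi e)+\tfrac12\log\Det(2\bS_\x).
\end{equation}
By Proposition \ref{pro:det}, this is the asserted bound. Finally,
$h(\x)=-\E{\log q(\x)}-D(f\|q)$. By Lemma \ref{lem:div}, the divergence is
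non-negative and vanishes precisely when $f=q$ almost everywhere, that is, when
$\x$ is Gaussian.
\end{proof}

\subsection{Comparison with the Neeser--Massey Bound}

The sum in Theorem \ref{th:two} is negative unless $\x$ is proper, so that
theorem improves on the bound $\log\det(\pi e\,\bC_\x)$ of \cite{NM93}. The
corresponding statement for Theorem \ref{th:one} is given next. In \cite{T12},
its equality condition is derived by expressing the pdf of $\xa$ through a
Bessel function. It suffices to look at the origin, which every rotation fixes.

\begin{corollary}[{cf.\ \cite[Corollary 4.6]{T12}}]
Suppose $\x\in\C^n$ has mean zero and finite second-order moments. Then
$h(\xa)\le\log\det(\pi e\,\bC_\x)$. For Gaussian $\x$, the two sides are equal
precisely when $\x$ is proper.
\end{corollary}

\begin{proof}
Since $\E{u}=\E{u^2}=0$ and $|u|=1$, the vector $\xa$ is zero-mean and proper
with covariance matrix $\bC_\x$. Theorem \ref{th:two}, applied to $\xa$, gives
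the bound, with equality precisely when $\xa$ is Gaussian.

Now let $\x$ be Gaussian, with continuous pdf $f$. If $\x$ is proper, all
vectors $c\,\x$ with $|c|=1$ have the same covariance operator by \eqref{eq:S},
and hence the same distribution. So $\xa$ is distributed as $\x$ and is
Gaussian. Conversely, let $\xa$ be Gaussian. Its pdf \eqref{eq:g} is continuous
and satisfies $g(\mathbf{0})=f(\mathbf{0})$. By \eqref{eq:gauss}, the entropy
of a zero-mean Gaussian vector is determined by the value of its continuous pdf
at the origin. Thus $h(\xa)=h(\x)$, and $\x$ is circular by Theorem
\ref{th:one}. It follows that $\bP_\x=\bP_{j\x}=-\bP_\x$, so $\x$ is proper.
\end{proof}

\section{Conclusion}

We proved both maximum entropy theorems of \cite{T12} in full, each from the
non-negativity of divergence and one phase rotation. The inverse rotation
$\x=u^*\xa$ gave the equality condition of the first theorem. The quarter turn
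$\x\mapsto j\x$ reduced the determinant in the second theorem to a difference
of squares. Polar and sheared-polar representations, the minimum divergence
characterization, block matrices, and the Takagi factorization were not needed.

\end{document}
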